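\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\x}[1]{\mathsf{x}_{#1}}
\newcommand{\w}[1]{\mathsf{w}_{#1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\barw}{\overline w}
\newcommand{\barV}{\bar V}
\newcommand{\Space}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Average Distance and Logarithmic Diameter\\ in a General Class of Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bringmann, Keusch, and Lengler introduced a class of scale-free random graphs in which edges depend in an arbitrary way on random vertex positions, subject to having Chung-Lu marginals. For power-law exponent $2<\beta<3$ they showed that the average distance is $(2\pm o(1))\log\log n/|\log(\beta-2)|$ and that the diameter is polylogarithmic. They asked whether the diameter is always $O(\log n)$.

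We determine the average distance up to an additive constant: for the usual power-law weights it is $2\log\log n/|\log(\beta-2)|\pm O(1)$, whatever the geometry. For all other weights in the class we give an explicit error term that depends on the weights alone. We also prove that distances have exponential tails around this value. It follows that every model in the class has diameter $O(\log n)$, which answers the question. Finally, we find the optimal exponent in the polylogarithmic bound on the second largest component.
\end{abstract}

\section{Introduction}

Random graphs whose degrees follow a power law with exponent $2<\beta<3$ are standard models for social and technological networks. Two length scales describe their shortest paths. In Chung-Lu random graphs, a typical pair of vertices in the giant component has distance about $2\Lambda$, where
\[
\Lambda:=\frac{\log\log n}{|\log(\beta-2)|},
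\]
while the most distant pair has distance $\Theta(\log n)$~\cite{CL}. For the configuration model, which also has no geometry, typical distances are even known up to tight fluctuations~\cite{HHZ}.

Models with clustering are obtained by giving the vertices positions and favoring edges between nearby vertices. Examples are hyperbolic random graphs, scale-free percolation, and geometric inhomogeneous random graphs (GIRGs)~\cite{GIRG}. Their typical distances are known to first order~\cite{ABF,HK}. Bringmann, Keusch, and Lengler~\cite{BKL} explained why the leading term does not depend on the geometry. They let the edge probabilities be almost arbitrary functions of the positions, and proved that the average distance is always $2\Lambda\pm o(\log\log n)$. For the diameter they obtained $(\log n)^{O(1)}$ and posed the bound $O(\log n)$ as an open problem.

That bound has since been proved for particular geometries. After work of Friedrich and Krohmer~\cite{FK}, M\"uller and Staps~\cite{MS} proved it for threshold hyperbolic random graphs. Benjert, Lakis, Lengler, and Ravi~\cite{BLLR} recently showed that threshold GIRGs have diameter $\Theta(\log n)$ in every dimension. These proofs tessellate the space and use that nearby vertices are certain to be adjacent. To our knowledge, the logarithmic bound was open for GIRGs with soft connection probabilities, and a bounded error term for the average distance was not known even for threshold GIRGs.

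\paragraph{Our Contribution:}
We show that the geometry changes the average distance by at most an additive constant. For the usual power-law weights, every model of~\cite{BKL} has average distance $2\Lambda\pm O(1)$, and the probability that a distance deviates from $2\Lambda$ by $t$ is exponentially small in $t$. Under exactly the hypotheses of~\cite{BKL} we prove the same with an explicit error term, and we deduce that the diameter is $O(\log n)$.

The main work is the exponential tail. The bulk lemma of~\cite{BKL} bounds the probability that a large neighborhood misses all heavy vertices. Such a bound can only be stretched exponential, because there may be components with far more than $\log n$ vertices outside the giant~\cite{KM}. We work with \emph{shortest} paths instead, which have two additional properties. Distant parts of a shortest path have disjoint neighborhoods, and a shortest path remains shortest when other vertices are deleted. If many vertices of high degree lie near the path, we grow disjoint trees from them and show that one tree reaches a heavy vertex. Otherwise the path can be described with few bits. We then show that there are many places where a vertex of high degree could be attached to it, and that all these places are unlikely to be vacant.

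Several ingredients have precedents. Greedy paths and truncated path counting are standard~\cite{CL,DMM,BKL}. The idea of ruling out concentrated neighborhoods through the degree of a test vertex comes from the bulk lemma. The treatment of paths without high degrees is in the spirit of Kesten's pattern theorem~\cite{Kes}, and the random marks in Claim~\ref{cla:deficient} resemble the sampling technique of Clarkson and Shor~\cite{CS}.

\paragraph{Organization of the Paper:}
Section~\ref{sec:model} contains the model and the results. Sections~\ref{sec:prelim} and~\ref{sec:basic} collect notation and basic estimates. The central bound on long shortest paths is proved in Section~\ref{sec:paths}, and the theorems are derived in Section~\ref{sec:dist}. Section~\ref{sec:examples} treats examples, and Section~\ref{sec:conclusion} lists what remains open.

\section{Model and Results}\label{sec:model}

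\subsection{Definition of the Model}

The model is that of~\cite{BKL}. We always assume $2<\beta<3$.

\paragraph{Power law weights:}
Each vertex $v\in V=[n]$ has a deterministic weight $\w v$. Let $\W$ be the sum of the weights and $V_{\ge w}:=\{v\mid \w v\ge w\}$. There is a parameter $\barw$ with $n^{\omega(1/\log\log n)}\le\barw\le n^{(1-\Omega(1))/(\beta-1)}$ such that the following holds.
\begin{enumerate}[(PL1)]
\item All weights are $\Omega(1)$. After rescaling and relabeling, $1\le \w1\le\dots\le\w n$.
\item There are constants $c_1,c_2>0$ and a fixed non-increasing function $\eta\ge0$ with $\eta(w)\to0$ as $w\to\infty$ such that
\[
c_1nw^{1-\beta-\eta(w)}\le |V_{\ge w}|\le c_2nw^{1-\beta+\eta(w)}.
\]
The lower bound is required for $1\le w\le\barw$ and the upper bound for all $w\ge1$.
\end{enumerate}
In~\cite{BKL} these inequalities are required for every constant $\eta>0$, with $c_1,c_2$ depending on $\eta$. This is equivalent. Indeed, that condition gives the inequalities with $\eta=1/j$ and $c_1=c_2=1$ once $w$ exceeds a constant depending on $j$, and these ranges define a function $\eta$.

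\paragraph{Random graph model:}
The vertices receive independent positions $\x v$ from a probability space $(\Space,\mu)$. Given the positions, each edge $uv$ of $G$ is present independently with probability $p_{uv}(\x u,\x v)=p_{vu}(\x v,\x u)$. These measurable functions satisfy two conditions, in which $\barV:=V_{\ge\barw}$ is the \emph{heavy core}.
\begin{enumerate}[(EP1)]
\item Uniformly in $u\ne v$ and $y\in\Space$, we have $\int p_{uv}(y,\cdot)\,d\mu=\Theta(\min\{1,\w u\w v/\W\})$.
\item There is a constant $\eta_0>0$ such that $p_{uv}\ge\barw^{\,\beta-1+\eta_0}/n$ for all distinct $u,v\in\barV$ and all positions.
\end{enumerate}
In~\cite{BKL} the bound in (EP2) reads $(n/\barw^{\,\beta-1+\eta})^{-1+\omega(1/\log\log n)}$ for small constants $\eta>0$. The two forms are equivalent because $\barw^{\,\Omega(1)}=n^{\omega(1/\log\log n)}$.

\paragraph{The error term:}
We measure the irregularity of the weights by
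\[
\xi:=\frac{\log n}{\log\barw}+\sum_{j=0}^{\lceil\log\log n\rceil}\eta\big(e^{e^j}\big).
\]
We always have $\xi=o(\log\log n)$. We call the weights \emph{regular} if $\barw=n^{\Omega(1)}$ and $\sum_{j\ge0}\eta(e^{e^j})<\infty$, in which case $\xi=O(1)$. This covers exact power laws, and it allows correction factors as large as $\exp((\log w)^{0.99})$. Independent weights with tail $\Theta(w^{1-\beta})$ are regular with probability $1-o(1)$. For them the Chernoff and Markov inequalities give (PL2) with $\eta(w)=\min\{1,(\log w)^{-1/2}\}$ and $\barw=n^\gamma$, for any constant $0<\gamma<1/(\beta-1)$.

\subsection{Results of this paper}

As in~\cite{BKL}, \emph{whp} means with probability $1-n^{-\omega(1)}$. The \emph{average distance} is the mean distance between two independent uniform vertices of the largest component.

\paragraph{Average distance:} Our main result sharpens the bound $2\Lambda\pm o(\log\log n)$.

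\begin{theorem}[Section~\ref{sec:dist}]\label{thm:avg}
In expectation and with probability $1-o(1)$, the average distance is $2\Lambda\pm O(\xi)$. In particular, for regular weights it is
\[
\frac{2\log\log n}{|\log(\beta-2)|}\pm O(1).
\]
\end{theorem}

\begin{theorem}[Section~\ref{sec:dist}]\label{thm:tails}
There are constants $c,C>0$ such that for all $t\ge0$ and all vertices $u,v$,
\[
\Pr[\,2\Lambda+C\xi+t\le\dist(u,v)<\infty\,]\le Ce^{-ct}+n^{-\omega(1)}.
\]
For independent uniform $u,v\in V$, moreover, $\Pr[\dist(u,v)\le2\Lambda-C\xi-t]\le Ce^{-ct}$.
\end{theorem}

\paragraph{Diameter and small components:} The next two theorems do not need regular weights.

\begin{theorem}[Section~\ref{sec:dist}]\label{thm:diam}
For every constant $K$, with probability $1-O(n^{-K})$ all components have diameter $O(\log n)$. If $\barw=\Omega(\sqrt n)$, this holds even without (EP2).
\end{theorem}

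\begin{theorem}[Section~\ref{sec:dist}]\label{thm:second}
For every $\eps>0$, whp all components except the one containing $\barV$ have at most $(\log n)^{2/(3-\beta)+\eps}$ vertices.
\end{theorem}

Both bounds are best possible for the class. Chung-Lu graphs have diameter $\Theta(\log n)$~\cite{CL}, and the second largest component of hyperbolic random graphs has size $\Theta((\log n)^{2/(3-\beta)})$~\cite{KM}. On the other hand, Proposition~\ref{prop:ultra} gives a model in the class with diameter $O(\log\log n)$. So the order of the diameter does depend on the geometry.

The only result about $G$ that we take from~\cite{BKL} is that \emph{whp its largest component has $\Omega(n)$ vertices} (Theorem~2.2 in the arXiv version).

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

We put $\sigma:=3-\beta$, $\delta:=\sigma/40$, and $\lambda:=|\log(\beta-2)|$. By changing $c_1,c_2$ we may assume $\eta\le\min\{\delta/4,(\beta-2)/2\}$. The letters $c,C$ denote positive constants that may change from line to line, and $n$ is always large. When a quantity is assumed to be polylogarithmic, our constants do not depend on the exponent. We write $V_{<w}:=V\setminus V_{\ge w}$, and $\Gamma(z)$ is the neighborhood of $z$. Conditioning on an induced subgraph includes conditioning on the positions of its vertices.

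A \emph{type} of a set $L\subseteq V$ is a pair $\zeta=(z,y)\in L\times\Space$. Let $\nu_L$ be the product of counting measure on $L$ and $\mu$. We write $p(\zeta,\zeta')$ for the edge probability of two types, which is $0$ if they have the same label, and we identify a vertex $z$ of $G$ with its type $(z,\x z)$. The expected number of neighbors of $\zeta$ in $L$ is
\[
d_L(\zeta):=\int p(\zeta,\cdot)\,d\nu_L .
\]

\subsection{Concentration inequalities}

We use three standard tools~\cite{BLM}.
\begin{itemize}
\item \emph{Chernoff.} If $X$ is a sum of independent variables in $[0,D]$, then $\Pr[X\le\Ex X/2]\le e^{-\Ex X/(8D)}$. If $D=1$, then $\Pr[X\ge t]\le2^{-t}$ for $t\ge6\Ex X$.
\item \emph{Harris.} Increasing events of independent variables are positively correlated.
\item \emph{Efron--Stein.} A function $f$ of independent variables has variance at most $\sum_i\Ex(f-f^{(i)})^2$, where $f^{(i)}$ arises by resampling the $i$-th variable.
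\end{itemize}

\section{Basic Properties}\label{sec:basic}

\begin{lemma}\label{lem:sums}
We have $\W=\Theta(n)$ and $\w n\le n^{1-\Omega(1)}$. For all $b\ge1$,
\[
\sum_{\w z\ge b}\w z=O\big(nb^{2-\beta+\eta(b)}\big),\qquad \sum_{\w z<b}\w z^2=O\big(nb^{\sigma+\eta(b^\sigma)}\big).
\]
Whp, $\deg(z)=O(\w z+\log^2n)$ for all $z$.
\end{lemma}
\begin{proof}
The first sum equals $b|V_{\ge b}|+\int_b^\infty|V_{\ge y}|\,dy$. So (PL2) gives its bound, the bound on $\W$, and also the bound on $\w n$. The second sum is at most $\int_0^b2y|V_{\ge y}|\,dy$. Here we use $y|V_{\ge y}|\le\W$ for $y\le b^\sigma$ and (PL2) for larger $y$. Given $\x z$, the degree of $z$ is a sum of independent indicators with mean $O(\w z)$, so the Chernoff bound applies.
\end{proof}

We will climb through the weights in small steps. Given $a_1$, define
\[
a_{i+1}:=a_i^{1+\delta},\qquad m_i:=\lceil a_i^{\sigma/2}\rceil,\qquad M_i:=a_i^{\sigma-2\delta}\qquad(i\ge1).
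\]
An \emph{$i$-th layer} is a subset $L_i$ of $V_{\ge a_i}\setminus V_{\ge a_{i+1}}$ that contains at least a quarter of these vertices.

\begin{lemma}[Layers]\label{lem:layers}
Let $a_1$ exceed a sufficiently large constant and let $a_i$ be polylogarithmic. Then
\begin{enumerate}[(i)]
\item $d_{L_1}\ge1/a_1$ on all types, and $d_V\le a_i^{1+2\delta}$ on the types of $L_i$;
\item $d_{L_{i+1}}\ge M_i\ge200m_{i+1}$ on the types of $L_i$, and $d_{L_i}\le a_i^{\sigma+5\delta}$ on the types of $L_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (PL2), $|L_i|\ge na_i^{1-\beta-\delta/2}$. Hence, by (EP1), a type of weight at least $b\in[1,a_i]$ has $d_{L_i}\ge ba_i^{\sigma-1-\delta}$. By Lemma~\ref{lem:sums}, a type of $L_i$ has $d_{V_{\ge b}}\le a_i^{1+2\delta}b^{\sigma-1+\delta}$ for all $b\ge1$. Taking $b=1$ gives (i). Taking $b=a_i$ in the estimates for $L_{i+1}$ gives (ii).
\end{proof}

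\section{Long Shortest Paths}\label{sec:paths}

This section does not use (EP2). Fix a vertex $v$ and a set $T\subseteq V$. The \emph{canonical path} of an induced subgraph of $G$ is its lexicographically first shortest path from $v$ to $T$, if there is one. Note that the canonical path of a graph is also canonical in every induced subgraph that contains it. Let $J$ be the least integer with $(1+\delta)^J\sigma\delta\ge100$, and put
\[
r(w):=J+2+\Big\lceil\frac{\log\log w}{\log(1+\delta)}\Big\rceil .
\]

\begin{proposition}\label{prop:main}
Let $w\ge3$ and the integers $\ell\ge k\ge0$ be polylogarithmic. Let $\E$ be the event that $G$ has a canonical path $P=(v_0,\dots,v_\ell)$ of length $\ell$, and that $v_0,\dots,v_k$ all have distance more than $r(w)$ from $V_{\ge w}$. Then $\Pr[\E]\le C2^{\ell-k}e^{-c\ell}$.
\end{proposition}

We may assume $k\ge\ell/2>0$, as the bound is otherwise trivial. Let $a$ be an integer constant, sufficiently large in terms of $J$ and the model. Call $P$ \emph{$\Delta$-thick} if at least $k\Delta^{-\delta}$ of the vertices $v_0,\dots,v_k$ are within distance $J$ of a vertex of degree at least $\Delta$. Call $P$ \emph{thin} if it is not $\Delta$-thick for any integer $\Delta\ge a$. After two general lemmas, we treat the two cases in turn.

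\subsection{Two tools}

The first tool says that vertices found by a search rarely compete for the same potential neighbors. An \emph{exploration} starts with a set of \emph{known} vertices, and we condition on the graph that they induce. In each step it asks whether some known vertex $u$ is adjacent to some unknown vertex $z$. If so, $z$ becomes known. The exploration then learns the position of $z$ and its edges to all known vertices, and it decides immediately whether to \emph{select} $z$. All decisions are functions of what has been learned. The vertices $u$ used in questions must have polylogarithmic total weight.

Given $L\subseteq V$, a number $M>0$, and a set $S$ of vertices with $d_L\ge M$, we define functions on the types of $L$ by
\[
\pi_u:=\frac{M}{d_L(u)}\,p(u,\cdot),\qquad \Pi_S:=\sum_{u\in S}\pi_u .
\]
Thus $\pi_u\le p(u,\cdot)$ and $\int\pi_u\,d\nu_L=M$. We call $S$ \emph{$D$-spread} if $\int\min\{\Pi_S,D\}\,d\nu_L\ge|S|M/4$.

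\begin{lemma}[Spreading lemma]\label{lem:spread}
Let $U,L\subseteq V$ be such that $d_L\ge M$ on the types of $U$ and $d_U\le D_0$ on the types of $L$. Let $s$ and the weights in $L$ be polylogarithmic, and let $D\ge4$ be an integer. Suppose that an exploration selects a set $S\subseteq U$.
\begin{enumerate}[(i)]
\item The probability that $|S|=s$ and $S$ is not $D$-spread is at most $15(10^4D_0/D)^{s/4}$.
\item If $D\ge10^5D_0$ and no vertex of $L$ is ever known or asked about, then
\[
\Pr\Big[|S|=s,\ \sum_{z\in L}\min\{|\Gamma(z)\cap S|,D\}<\frac{sM}{16}\Big]\le15e^{-s/2}+e^{-sM/(64D)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Assume $D>10^4D_0$, and stop after $s$ selections $u_1,\dots,u_s$. Right after $u_i$ is selected, we create with probability $4/D$ a \emph{probe}. This is an artificial vertex whose type $\zeta$ has density $\pi_{u_i}/M$ with respect to $\nu_L$. It is joined to each $z\in U$ independently with probability $p(\zeta,z)$. Probes do not influence the exploration. Say that $u_j$ is \emph{caught} if it is adjacent to a probe created before its selection. Let $\mathcal A$ be the event that at most $400s/D$ probes are created and at least $s/4$ vertices are caught.

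Fix a graph for which $|S|=s$ and $S$ is not $D$-spread, and let $\Pi_j:=\sum_{i<j}\pi_{u_i}$. Pointwise,
\[
\sum_j\pi_{u_j}\mathbf 1\{\Pi_j\le D/2\}\le\min\{\Pi_S,D/2+1\}\le\min\{\Pi_S,D\}.
\]
Hence at least $s/2$ indices $j$ satisfy $\int\pi_{u_j}\mathbf 1\{\Pi_j>D/2\}\,d\nu_L\ge M/2$. Such a $u_j$ escapes all earlier probes with probability at most
\[
\exp\Big(-\frac4{DM}\int\Pi_j\pi_{u_j}\,d\nu_L\Big)\le e^{-1}.
\]
So the expected number of caught vertices is at least $0.31s$, and with probability at least $0.08$ there are $s/4$ of them. The expected number of probes is $4s/D$. By Markov's inequality, $\Pr[\mathcal A\mid G]\ge0.07$ for such a graph.

Next we bound $\Pr[\mathcal A]$. Whenever a probe is created, we expose its neighbors in $U$ and their positions. Call a vertex \emph{hidden} if it is neither known nor exposed. Given the history, the hidden vertices have independent positions. Each of them is conditioned only on not being adjacent to certain vertices and probes of polylogarithmic total weight. This condition has probability at least $1/2$, by (EP1) and $\w n\le n^{1-\Omega(1)}$. So the number of hidden vertices exposed by a new probe is a sum of independent indicators with mean at most $2D_0$.

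Let $N$ be the total of these numbers over the first $\lfloor400s/D\rfloor$ probes. Then $\Ex e^{\theta N}\le\exp(800e^\theta D_0s/D)$ for $\theta>0$. Every caught vertex was hidden until some probe exposed it, so $\mathcal A$ implies $N\ge s/4$. With $e^\theta=D/(3200D_0)$ we get $\Pr[\mathcal A]\le(3200eD_0/D)^{s/4}$. Dividing by $0.07$ proves (i).

(ii) Condition on an outcome of the exploration in which $S$ is $D$-spread. The terms of the sum are then independent. Given the type $\zeta$ of $z$, the count $|\Gamma(z)\cap S|$ dominates a sum $X$ of independent indicators with mean $\min\{\Pi_S(\zeta),D\}$. Since $\min\{X,D\}\ge X-X(X-1)/(2D)$, we have $\Ex\min\{X,D\}\ge\Ex X/2$. Thus the sum has mean at least $sM/8$. The claim follows from the Chernoff bound and (i).
\end{proof}

The second tool replaces a union bound over all paths. Fix $L\subseteq V$. Condition on $G-L$ and possibly on additional randomness that is independent of $G$. Give each $z\in L$ its own independent coins. Suppose that some rule \emph{removes} a set $Z\subseteq L$, where the removal of $z$ depends only on its position, its coins, and its edges to $V\setminus L$. For each sequence $Q$ of distinct vertices, suppose that a second rule declares some vertices $z\in Z\setminus Q$ to be \emph{hit}. This rule may also use the edges from $z$ to $Q$ and the positions of the vertices of $Q$. Let $H_Q$ be the expected number of hit vertices, given the conditioning and the positions on $Q$.

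\begin{lemma}[Deletion lemma]\label{lem:delete}
In this setting,
\[
\Ex\Big[\sum_Q\mathbf 1\{Q\text{ is canonical in }G-Z\text{ and no vertex is hit for }Q\}\,e^{H_Q}\Big]\le1 .
\]
\end{lemma}
\begin{proof}
Fix $Q$, and let $\mathcal C_Q$ be the event that $Q$ is canonical in $G-Z$. Condition further on the graph induced by $(V\setminus L)\cup Q$ and on the coins of the vertices of $Q$. The \emph{state} of $z\in L\setminus Q$ consists of its position, its coins, and its edges to $(V\setminus L)\cup Q$. The states are independent, so the probability of no hit is at most $e^{-H_Q}$. Assume that it is positive.

Generate the edges inside $L\setminus Q$ from fixed independent uniform variables. Now resample the state of each hit vertex until it is no longer hit. The result has the law conditioned on no hit. Only removed vertices were changed. Hence the old graph $G-Z$ is an induced subgraph of the new one, and it contains $Q$ if the new one does. Therefore $\Pr[\mathcal C_Q\mid\text{no hit}]\le\Pr[\mathcal C_Q]$. So the term for $Q$ has expectation at most $\Pr[\mathcal C_Q]$, and the events $\mathcal C_Q$ are disjoint.
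\end{proof}

\subsection{Thick paths}

\begin{lemma}\label{lem:thick}
For every polylogarithmic integer $\Delta\ge a$, we have $\Pr[\E,\ P\text{ is $\Delta$-thick}]\le e^{-\ell\Delta^{\delta/2}}$.
\end{lemma}
\begin{proof}
Put $t:=\lceil k\Delta^{-\delta}/(2J+5)\rceil$, $a_1:=\Delta^{1/5}$, and $m_0:=\lceil a_1^4\rceil$. Let $i^*\ge1$ be minimal with $a_{i^*}\ge w$, so that $J+1+i^*\le r(w)$. Color the vertices independently and uniformly red, green, or blue. Let $L_0$ be the set of green vertices. For $1\le i\le i^*$ let $L_i$ be the set of blue vertices with weight in $[a_i,a_{i+1})$.

\emph{A favorable coloring.} Suppose that $\E$ holds and $P$ is $\Delta$-thick. Choose a set $I_0\subseteq\{0,\dots,k\}$ of $t$ indices, pairwise at least $2J+5$ apart, such that each $v_j$ with $j\in I_0$ is within distance $J$ of a vertex of degree at least $\Delta$. Let $z_j$ be a closest such vertex, and join it to $v_j$ by a shortest path. These paths and $P$ form the \emph{skeleton}, which has at most $\ell+1+Jt$ vertices. Because $P$ is a shortest path, the $z_j$ have disjoint neighborhoods, and each has at most four neighbors in the skeleton.

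Call the coloring \emph{favorable} if the skeleton is red, each $z_j$ has at least $m_0$ green neighbors, and $L_1,\dots,L_{i^*}$ are layers. The last condition fails with probability $e^{-n^{\Omega(1)}}$. So, given $G$, the coloring is favorable with probability at least $3^{-(\ell+2+(J+1)t)}$.

We now bound the probability that all of this happens. Fix a coloring in which $L_1,\dots,L_{i^*}$ are layers, and condition on the red subgraph. It determines $P$, as its canonical path. There are at most $2^{k+1}$ choices for $I_0$. For each $z_j$ there are at most $\Delta^J$ choices, since it is reached from $v_j$ by a red path of length at most $J$ whose earlier vertices have degree less than $\Delta$. Fix one choice in which all $z_j$ have weight less than $w$.

\emph{Growing trees.} Let $t_i:=\lceil t/4^i\rceil$ for $i\ge0$, and put $I_{-1}:=I_0$ and $S_{-1}(j):=\{z_j\}$. Suppose that $I_i$ has been defined, with $|I_i|=t_i$. For $j\in I_i$ let $S_i(j)$ consist of the first $m_i$ neighbors of $S_{i-1}(j)$ in $L_i$. We say that $j$ \emph{fails} if $S_i(j)$ has fewer than $m_{i+1}$ neighbors in $L_{i+1}$. If fewer than $\lceil t_i/2\rceil$ indices fail, we take every second one of the others and let $I_{i+1}$ consist of the first $t_{i+1}$ of these.

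The indices in $I_i$ are at least $2^i(2J+5)$ apart, and $S_i(j)$ lies within distance $J+1+i$ of $v_j$. So on $\E$ the sets $S_i(j)$, $j\in I_i$, are disjoint and avoid $V_{\ge w}$. In particular the process does not reach level $i^*$. Thus for some $0\le i<i^*$ there is a set $F\subseteq I_i\subseteq I_{i-1}$ of $\lceil t_i/2\rceil$ failing indices.

Fix $i$ and condition on the graph induced by the red vertices and $L_0,\dots,L_{i-1}$. This determines $I_{i-1}$ and the sets $S_{i-1}(j)$, whose weights we may assume to be less than $w$. There are at most $2^{4t_i}$ choices for $F\subseteq I_{i-1}$. For each choice, $S:=\bigcup_{j\in F}S_i(j)$ is selected by an exploration that goes through $L_i$ in order. On our event $|S|=s:=|F|m_i$. We apply Lemma~\ref{lem:spread}(ii) with $U=L_i$ and $L=L_{i+1}$, taking $D_0$ from Lemma~\ref{lem:layers}.
\begin{itemize}
\item For $i=0$ take $M=1/a_1$ and $D=\lceil a_1^2\rceil$. If all of $F$ fails, the sum in the lemma is at most $D|F|m_1<sM/16$.
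\item For $i\ge1$ take $M=M_i$ and $D=\lceil a_i^{\sigma+6\delta}\rceil$. If all of $F$ fails, the sum is at most $sm_{i+1}<sM/16$.
\end{itemize}
In both cases the probability is at most $16e^{-|F|g_i}$, where $g_i:=a_{\max\{i,1\}}^{\sigma/4}\ge8^{i-1}\Delta^{2\delta}$. Moreover,
\[
\sum_{i}2^{4t_i}\cdot16e^{-t_ig_i/2}\le\sum_{i\ge0}e^{-2^it\Delta^{2\delta}/32}\le2e^{-t\Delta^{2\delta}/32}.
\]
Altogether, the probability in the lemma is at most
\[
3^{\ell+2+(J+1)t}\cdot2^{k+1}\Delta^{Jt}\cdot2e^{-t\Delta^{2\delta}/32}.
\]
Since $t\ge\ell\Delta^{-\delta}/(4J+10)$ and $\Delta\ge a$, this is at most $e^{-\ell\Delta^{\delta/2}}$.
\end{proof}

\subsection{Thin paths}

\begin{lemma}\label{lem:thin}
We have $\Pr[\E,\ P\text{ is thin}]\le C2^{\ell-k}e^{-c\ell}$.
\end{lemma}
\begin{proof}
Let $a_1:=a$. For $1\le i\le J+1$ let $L_i$ contain all vertices with weight in $[a_i,a_{i+1})$, and write $\nu_i:=\nu_{L_i}$. Put $A:=a_{J+1}^{J+30}$. Then $d_V\le A$ on the types of these layers, and $M_i$ is much larger than $\log A$.

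All vertices of $L_{J+1}$ are \emph{good}. For $i\le J$, a vertex of $L_i$ is \emph{good} if it has at least $m_{i+1}$ good neighbors in $L_{i+1}$. Let $\phi_i(\zeta)$ be the probability that a vertex of $L_i$ with type $\zeta$ is good, given the graph on the higher layers. In particular $\phi_{J+1}=1$. For a type $\zeta$ of $L_i$, $i\le J$, put
\[
f_i(\zeta):=\sum_{z\in L_{i+1}\text{ good}}p(\zeta,z),\qquad \bar f_i(\zeta):=\int p(\zeta,\cdot)\,\phi_{i+1}\,d\nu_{i+1}.
\]
We call $\zeta$ \emph{deficient} if $\bar f_i(\zeta)\ge M_i/2$ but $f_i(\zeta)\le M_i/100$.

Next we describe the types that could be attached to $P$. Let $S:=\{v_1,\dots,v_k\}$, define $\Pi_S$ with $L=L_1$ and $M=1/a$, and put
\[
h_1:=\min\{1,\Pi_S\},\qquad h_{i+1}(\zeta'):=\int h_i(\zeta)\frac{p(\zeta,\zeta')}{d_{L_{i+1}}(\zeta)}\,d\nu_i(\zeta).
\]
These functions depend only on the types on $P$, and we define them in the same way for every sequence of $\ell+1$ distinct vertices. They all have the same integral, which is at most $\ell$. Lemma~\ref{lem:layers}(ii) gives $\sup h_{i+1}\le a_i^{7\delta}\sup h_i$, so $h_i\le A$. We use two claims, whose proofs follow below.

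\begin{claim}\label{cla:mass}
The probability that $\E$ holds, $P$ is thin, and $\int h_1\,d\nu_1<k/(4a^{21})$ is at most $15a^{-k}$.
\end{claim}

\begin{claim}\label{cla:deficient}
For $1\le i\le J$, the probability that $\E$ holds and the integral of $h_i$ over the deficient types is at least $\ell/A$ is at most $e^{-\lfloor\ell/A^4\rfloor}$.
\end{claim}

Let $\E'$ be the event that $\E$ holds, $P$ is thin, and none of the events in the claims occurs. It remains to bound $\Pr[\E']$. On $\E'$, consider $B_i:=\int h_i(1-\phi_i)\,d\nu_i$. If $\bar f_i(\zeta)<M_i/2$, then the mean of $1-\phi_{i+1}$ under the density $p(\zeta,\cdot)/d_{L_{i+1}}(\zeta)$ exceeds $1/2$. By Markov's inequality, such types have $h_i$-mass at most $2B_{i+1}$. Deficient types have mass at most $\ell/A$. All other types satisfy $f_i>2m_{i+1}$ and, by the Chernoff bound, $1-\phi_i\le e^{-M_i/800}\le1/A$. Hence $B_i\le2B_{i+1}+2\ell/A$. As $B_{J+1}=0$, we get $B_1\le2^{J+1}\ell/A$, and so
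\begin{equation}\label{eq:goodmass}
\int h_1\phi_1\,d\nu_1\ge\frac{k}{8a^{21}} .
\end{equation}

Every good vertex of $L_1$ is within distance $J-1$ of a vertex of degree at least $m_{J+1}$. By the choice of $J$ we have $m_{J+1}^{-\delta}\le\eps:=a^{-50}$. Since $P$ is thin, the set $I$ of indices $j\in[k]$ for which $v_j$ has a good neighbor in $L_1$ has size at most $\eps k$. For the same reason, $P$ contains at most $\eps k+\ell-k$ good vertices of $L_1$.

Fix one of the at most $(e/\eps)^{\eps k}$ possible sets $I$, and apply Lemma~\ref{lem:delete} with $L=L_1$. Remove each good vertex of $L_1$ with probability $1/2$. A removed vertex is hit for $Q$ if it is adjacent to the vertex of $Q$ with index $j$, for some $j\in[k]\setminus I$. Given a graph in $\E'$ with this set $I$, no vertex is hit for $P$. With probability at least $2^{-\eps k-(\ell-k)}$, no vertex of $P$ is removed, and then $P$ is canonical in $G-Z$.

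For a vertex of type $\zeta$, being good and being adjacent to $\{v_j\mid j\in[k]\setminus I\}$ are increasing events in its edges. The second event has probability at least $\frac12\big(h_1(\zeta)-\sum_{j\in I}\pi_{v_j}(\zeta)\big)$. By Harris' inequality and~\eqref{eq:goodmass},
\[
H_P\ge\frac14\Big(\int h_1\phi_1\,d\nu_1-\frac{\eps k}{a}\Big)-1\ge\frac{k}{40a^{21}}-1 .
\]
The term $-1$ accounts for the labels on $P$, which cannot be hit. They contribute only $n^{-1+o(1)}$ to the integral, because $v_1,\dots,v_k$ have weight less than $w$. Lemma~\ref{lem:delete} now yields
\[
\Pr[\E']\le(e/\eps)^{\eps k}\,2^{\eps k+\ell-k}\,e^{1-k/(40a^{21})}\le C2^{\ell-k}e^{-c\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:mass}]
For positive integers $r_1,\dots,r_k$ consider the following exploration, which starts from $v$. In round $j$ it finds all unknown neighbors of the current vertex, in order. It selects the $r_j$-th of them, which is the current vertex of the next round. It aborts if there is no such vertex or if the current vertex has weight at least $w$.

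Since $P$ is a shortest path, $v_j$ is not adjacent to $v_0,\dots,v_{j-2}$. So on $\E$ one of these explorations selects exactly $S$, with $r_j\le\deg(v_{j-1})$. If $P$ is thin, then
\[
\sum_{j<k}\log\deg(v_j)\le k\log a+\sum_{\Delta>a}\frac{k\Delta^{-\delta}}{\Delta-1}\le k(\log a+1).
\]
The number of sequences with $\prod_jr_j\le(ea)^k$ is at most $(ea)^{2k}(\sum_{r\ge1}r^{-2})^k\le a^{3k}$. For each of them, Lemma~\ref{lem:spread}(i) with $U=V$, $D_0=a^{1+2\delta}$, and $D=a^{20}$ has error probability at most $15a^{-4k}$. Finally, if $S$ is $D$-spread, then $\int h_1\,d\nu_1\ge kM/(4D)=k/(4a^{21})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:deficient}]
Let $t:=\lfloor\ell/A^4\rfloor$, which we may assume to be positive, and let $q:=t/(A^2\ell)$. We apply Lemma~\ref{lem:delete} with $L=L_{i+1}$. The additional randomness is a Poisson process of \emph{marks} $(\zeta,y)$ on $(L_i\times\Space)\times[0,A]$, whose intensity is $q$ times the product of $\nu_i$ and Lebesgue measure. Each mark $(\zeta,y)$ \emph{strikes} each good vertex $z\in L$ independently with probability $p(\zeta,z)/2$. Struck vertices are removed. A mark is \emph{near} a sequence $Q$ if $y\le h_i(\zeta)$, where $h_i$ is the function belonging to $Q$. A vertex outside $Q$ is hit if a near mark strikes it.

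Fix a graph in the event of the claim, and let $\ell'\ge\ell/A$ be the integral of $h_i$ over the deficient types. We estimate the term $Q=P$ of Lemma~\ref{lem:delete}. Consider three events.
\begin{itemize}
\item There are exactly $t$ near marks, and all have deficient types $\zeta_1,\dots,\zeta_t$. This has probability at least $e^{-q\ell}(q\ell')^t/t!\ge e^{-t}A^{-3t}$.
\item These marks strike no vertex. Given the marks, this has probability at least $e^{-\sum_jf_i(\zeta_j)}\ge e^{-tM_i/100}$, because $1-p/2\ge e^{-p}$ for $p\in[0,1]$.
\item No other mark strikes a vertex of $P$. The number of marks that do so is Poisson with mean at most $q(\ell+1)A^2/2\le t$. So this has probability at least $e^{-t}$, independently of the near marks.
\end{itemize}
If all three occur, then $P$ is canonical in $G-Z$ and no vertex is hit. By Bonferroni's inequality,
\[
H_P\ge\frac12\sum_j\bar f_i(\zeta_j)-\sum_{j<j'}\int p(\zeta_j,\cdot)\,p(\zeta_{j'},\cdot)\,d\nu_{i+1}-1,
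\]
where $-1$ again accounts for the labels on $P$. Given the first event, we may take the $\zeta_j$ to be independent with density at most $h_i/\ell'\le A^2/\ell$. Hence $\Ex\,p(\zeta_{j'},\zeta')\le A^3/\ell$ for every type $\zeta'$ of $L$, and each integral above has expectation at most $A^4/\ell\le1/t$. By Jensen's inequality, $e^{H_P}$ has conditional expectation at least $e^{tM_i/4-t-1}$.

So, given the graph, the term $Q=P$ has expectation at least
\[
\exp\big(t\,(M_i/4-M_i/100-3\log A-4)\big)\ge e^t .
\]
By Lemma~\ref{lem:delete}, such graphs have total probability at most $e^{-t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\Delta_{\max}:=\max\{a,\lceil k^{1/\delta}\rceil\}$. A path that is $\Delta$-thick for some $\Delta>\Delta_{\max}$ is also $\Delta_{\max}$-thick. Sum Lemma~\ref{lem:thick} over $a\le\Delta\le\Delta_{\max}$ and add Lemma~\ref{lem:thin}.
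\end{proof}

\section{Giant Component, Diameter, and Average Distance}\label{sec:dist}

We first prove the upper bounds on distances, then bound the small components, and finally turn to the lower bound and the average. We will use the following consequence of the definition of $\xi$. If $e\le y_0<y_1<\dots\le n$ and $\log y_{i+1}\ge(1+c)\log y_i$ for all $i$, then
\begin{equation}\label{eq:etasum}
\sum_i\eta(y_i)=O(\xi),
\end{equation}
since each interval $[e^{e^j},e^{e^{j+1}})$ contains $O(1)$ of the $y_i$.

\begin{lemma}[Heavy core]\label{lem:core}
Whp, $G[\barV]$ is connected and has diameter $O(\log n/\log\barw)$.
\end{lemma}
\begin{proof}
Let $\bar n:=|\barV|$ and $d:=\barw^{\,\eta_0/2}$. By (EP2) and (PL2), $G[\barV]$ contains an Erd\H os--R\'enyi graph with edge probability $d/\bar n$. In that graph, the probability that some nonempty set $S$ together with its neighbors has at most $\min\{\sqrt d\,|S|,2\bar n/3\}$ vertices is at most $\sum_{s\ge1}n^{3\sqrt ds}e^{-ds/3}=n^{-\omega(1)}$. So whp every ball grows by a factor $\sqrt d$ per step until it covers two thirds of $\barV$.
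\end{proof}

The next lemma is the greedy path argument of~\cite{CL,BKL}, with summable losses.

\begin{lemma}[Greedy path]\label{lem:greedy}
Let $\kappa:=\sigma/5$. Let $w$ exceed a sufficiently large constant, let $w\le w'\le\barw$, and let $u\in V_{\ge w}$. Conditionally on $G[\{1,\dots,u\}]$, with probability at least $1-e^{-w^\kappa}-n^{-\omega(1)}$ we have
\[
\dist(u,V_{\ge w'})\le\frac{\log\log w'-\log\log w}{\lambda}+O(\xi).
\]
\end{lemma}
\begin{proof}
Define $\tau>1$ by $\tau^2=(1-\sigma/4)/(1-3\sigma/4)$, and let $\eps_i:=\sigma\tau^{-i}/4$. Put $b_0:=w$ and
\[
b_{i+1}:=b_i^{(1-\eps_i)/(\beta-2+\eta(b_i))}\ge b_i^{\tau^2}.
\]
Stop at the first term that is at least $w'$, and replace it by $w'$. Before that, $\log\log b_{i+1}\ge\log\log b_i+\lambda-O(\eps_i+\eta(b_i))$. By~\eqref{eq:etasum}, the number of steps is as claimed.

In step $i$ the current vertex has weight at least $b_i$. If its weight is less than $b_{i+1}$, we move to its first neighbor in $V_{\ge b_{i+1}}$. We reveal the vertices in increasing order, so all of $V_{\ge b_{i+1}}$ is still unrevealed at this point. The expected number of neighbors there is at least
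\[
c\min\big\{|\barV|,\ b_ib_{i+1}^{2-\beta-\eta(b_i)}\big\}\ge c\min\big\{n^{\Omega(1)},b_i^{\eps_i}\big\},
\]
and $b_i^{\eps_i}\ge w^{\sigma\tau^i/4}$. So the failure probabilities sum to at most $e^{-w^\kappa}+n^{-\omega(1)}$.
\end{proof}

From now on let
\[
w^*:=(\log n)^{2/\kappa},\qquad \Lambda^*:=\frac{\log\log w^*}{\lambda},\qquad X_v:=\dist(v,V_{\ge w^*}).
\]
By Lemma~\ref{lem:greedy}, whp all of $V_{\ge w^*}$ is within distance $\Lambda-\Lambda^*+O(\xi)$ of $\barV$. Together with Lemma~\ref{lem:core}, whp all $u,v$ satisfy
\begin{equation}\label{eq:upper}
\dist(u,v)\le X_u+X_v+2(\Lambda-\Lambda^*)+O(\xi).
\end{equation}

\begin{lemma}[Exponential tails]\label{lem:tails}
For all $u,v$ and $t\ge0$, each of the events
\[
\{\Lambda^*+C\xi+t\le X_v<\infty\}\qquad\text{and}\qquad\{X_v=\infty,\ t\le\dist(u,v)<\infty\}
\]
has probability at most $Ce^{-ct}+n^{-\omega(1)}$.
\end{lemma}
\begin{proof}
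We may assume that $t$ is a large integer with $t\le\log^2n$. Let $w:=t^{1/\kappa}\le w^*$. Proposition~\ref{prop:main} with $T=V_{\ge w}$ and $k=\ell-r(w)-1$ gives
\[
\Pr[\dist(v,V_{\ge w})=\ell]\le C(\log w)^Ce^{-c\ell}
\]
for polylogarithmic $\ell$ (the bound is trivial if $k<0$). If a finite distance to $V_{\ge w}$ exceeds $\lceil\log^2n\rceil$, then some vertex has distance exactly $\lceil\log^2n\rceil$ from $V_{\ge w}$. By a union bound this has probability $n^{-\omega(1)}$. Summing over $\ell$, we obtain $\Pr[t\le\dist(v,V_{\ge w})<\infty]\le Ce^{-ct}+n^{-\omega(1)}$.

If $\dist(v,V_{\ge w})<t$, let $z$ be the first vertex of $V_{\ge w}$ that is joined to $v$ by a path of length less than $t$ whose other vertices lie in $V_{<w}$. The event that $z$ equals a given vertex $z'$ is determined by $G[\{1,\dots,z'\}]$. So Lemma~\ref{lem:greedy} applies to $z$ with $w'=w^*$ and fails with probability at most $e^{-t}+n^{-\omega(1)}$. This bounds the first event. For the second, sum Proposition~\ref{prop:main} with $T=\{u\}$, $w=w^*$, and $k=\ell$ over $\ell\ge t$, treating $\ell>\lceil\log^2n\rceil$ as before.
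\end{proof}

The upper tail in Theorem~\ref{thm:tails} follows from~\eqref{eq:upper} and Lemma~\ref{lem:tails}.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Use the upper tail with $t$ a large multiple of $\log n$, and take a union bound over all pairs.

Now drop (EP2) and assume $\barw=\Omega(\sqrt n)$. Lemmas~\ref{lem:greedy} and~\ref{lem:tails} still hold. So with probability $1-O(n^{-K})$, components that avoid $V_{\ge w^*}$ have diameter $O(\log n)$, and all other vertices are within distance $O(\log n)$ of $\barV$. By (EP1) and the Chernoff bound, whp $G[\barV]$ has minimum degree $\Omega(|\barV|)$. Hence a maximal subset of $\barV$ with pairwise distances at least $3$ has size $O(1)$. Each remaining component is thus covered by $O(1)$ balls of radius $O(\log n)$, which bounds its diameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $\eps>0$ be small and $w:=(\log n)^{1/\sigma+\eps}$. Given its position, a vertex $u$ with $w\le\w u<\barw$ has in expectation at least $(\log n)^{1+\Omega(1)}$ neighbors of weight at least $\min\{2\w u,\barw\}$. So whp every such vertex has one of these neighbors, and $V_{\ge w}$ lies in the component of $\barV$.

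Let $L:=V_{\ge w}\setminus V_{\ge w^{1+\eps}}$ and $D:=w^{1+2\eps}$. Then $|L|\ge nw^{1-\beta-\eps}$, and $\Pr[\deg(z)>D]\le2^{-D}=n^{-\omega(1)}$ for $z\in L$. By Markov's inequality, whp $G[V_{<w}]$ is such that these probabilities, conditioned on it, are all at most $n^{-3}$. Condition on such a graph and let $S$ be one of its components. For $z\in L$,
\[
c|S|w/n\le\Ex|\Gamma(z)\cap S|\le D\Pr[\Gamma(z)\cap S\ne\emptyset]+n^{-2}.
\]
The vertices of $L$ are independent, so $S$ has no neighbor in $L$ with probability at most $\exp(-c|S|w^{1-\beta-3\eps})$. This is $n^{-\omega(1)}$ if $|S|\ge w^{\beta-1+4\eps}\log n=(\log n)^{2/\sigma+O(\eps)}$. A union bound over $S$ completes the proof.
\end{proof}

For the lower bound we count paths whose weights grow at most at the greedy rate, as in~\cite{DMM}. Choose $C_1\ge1$ with $\Pr[u\sim v\mid\x u]\le C_1\w u\w v/n$ for all $u\neq v$. By Lemma~\ref{lem:sums} there is a constant $C_2\ge1$ with
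\[
R(b):=\frac{C_1}n\sum_{\w z\ge b}\w z\le C_2b^{2-\beta+\eta(b^\sigma)},\qquad
N(b):=1+\frac{C_1}n\sum_{\w z<b}\w z^2\le C_2b^{\sigma+\eta(b^\sigma)}.
\]
Let $b_0$ be a large constant and $b_{j+1}:=(2C_2b_j)^{1/(\beta-2-\eta(b_j^\sigma))}$. Let $j^*$ be maximal with $b_{j^*}\le n^{1/10}$. We have
\[
\lambda\le\log\log b_{j+1}-\log\log b_j\le\lambda+O\big(\eta(b_j^\sigma)+1/\log b_j\big).
\]
Hence~\eqref{eq:etasum} gives $\Lambda-O(\xi)\le j^*\le\Lambda$.

For $k,i\ge0$, let $\mathcal A_u(k,i)$ be the event that there is a path $u=u_0,\dots,u_i$ with $\w{u_s}<b_{k+s}$ for all $s<i$ and $\w{u_i}\ge b_{k+i}$. Let $Z'_u$ be the largest value of $k+i+1$ for which $\mathcal A_u(k,i)$ occurs, and $Z'_u:=0$ if there is none.

\begin{lemma}[Lower bound]\label{lem:lower}
For independent uniform $u,v\in V$ we have $\Pr[Z'_u>t]\le Ce^{-ct}$ and
\[
\Pr[\dist(u,v)<2j^*-2Z'_u-2Z'_v]\le n^{-1/2}.
\]
\end{lemma}
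\begin{proof}
Revealing positions one at a time shows that a given path $u_0,\dots,u_i$ is present with probability at most $\prod_{s=1}^iC_1\w{u_{s-1}}\w{u_s}/n$. Let $Q_j:=\prod_{s\le j}N(b_s)$. The definition of $b_{j+1}$ gives $N(b_{j+1})\le b_{j+1}/(2b_j)$ and $R(b_{j+1})\le1/(2b_j)$. Hence $Q_j=O(2^{-j}b_j)$. Summing over paths and averaging over $u$, we obtain, with $Q_{-1}:=1$,
\[
\Pr[\mathcal A_u(k,i)]=O\big(Q_{k+i-1}R(b_{k+i})\big)=O(2^{-k-i}).
\]
This gives the first bound.

If $k\ge Z'_u$, then every path from $u$ satisfies $\w{u_s}<b_{k+s}$ for all $s$. On the second event we can write $\dist(u,v)=i+i'$ with $0\le i\le j^*-Z'_u$ and $0\le i'\le j^*-Z'_v$. On a shortest path, the $s$-th vertex after $u$ then has weight less than $b_{j^*-i+s}$ for $s\le i$, and likewise from $v$ with $i'$. For fixed $i,i'$, the expected number of such paths is $O(Q_{j^*}^2/n)=O(n^{-4/5})$. There are only $(j^*+1)^2$ pairs $i,i'$.
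\end{proof}

This proves the lower tail in Theorem~\ref{thm:tails}, since only $t\le2\Lambda$ matters there. For Theorem~\ref{thm:avg} we need one more concentration estimate.

\begin{lemma}[Local averages]\label{lem:local}
Let $\rho:=\lceil(\log\log n)^2\rceil$. Suppose that $Y_v\in[0,\rho]$ is determined by the set of paths from $v$ of length at most $\rho$ whose vertices, except possibly the last, lie in $V_{<w^*}$. Then $\frac1n\sum_vY_v$ has variance $n^{-\Omega(1)}$.
\end{lemma}
\begin{proof}
Attach to each vertex $z$ its position and uniform variables that decide its edges to earlier vertices. These data are independent, and resampling the data of $z$ changes only edges at $z$. So $Y_v$ changes only if $z$ lies on one of the paths for $v$, before or after resampling. By the degree bound in Lemma~\ref{lem:sums}, whp there are at most $\w z(\log n)^{O(\rho)}=\w zn^{o(1)}$ such $v$. By Efron--Stein, the variance is at most $n^{-2+o(1)}\sum_z\w z^2\le n^{-2+o(1)}\W\w n=n^{-\Omega(1)}$.
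\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $Z_v:=\max\{0,X_v-\Lambda^*-C\xi\}$ if $X_v<\infty$, with $C$ from Lemma~\ref{lem:tails}, and let $Z_v:=0$ otherwise. Let $F$ be the fraction of pairs for which the second event of Lemma~\ref{lem:lower} occurs. Whp the largest component has linear size~\cite{BKL}, and by Theorem~\ref{thm:second} and~\eqref{eq:upper} it then contains $V_{\ge w^*}$. Averaging~\eqref{eq:upper} and the lower bound over this component, we see that whp the average distance differs from $2\Lambda$ by at most
\[
O\Big(\xi+j^*F+\frac1n\sum_vZ_v+\frac1n\sum_vZ'_v\Big).
\]
We have $\Ex[j^*F]=o(1)$. Both averages have expectation $O(1)$, by Lemmas~\ref{lem:tails} and~\ref{lem:lower}. As the average distance never exceeds $n$, this proves the statement in expectation.

It remains to show that both averages are $O(1)$ with probability $1-o(1)$. Let $Y_v:=Z_v\mathbf 1\{X_v\le\rho\}$. Define $Y'_v$ like $Z'_v$, but using only the events $\mathcal A_v(k,i)$ with $b_{k+i}\le w^*$. Lemma~\ref{lem:local} and Chebyshev's inequality show that the averages of $Y_v$ and $Y'_v$ are $O(1)$ with probability $1-o(1)$. The non-negative remainders $\frac1n\sum_v(Z_v-Y_v)$ and $\frac1n\sum_v(Z'_v-Y'_v)$ have expectation $o(1)$ by the exponential tails. Markov's inequality finishes the proof.
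\end{proof}

\section{Examples: GIRGs and an ultrametric model}\label{sec:examples}

GIRGs of any dimension, with threshold or soft connection probabilities, satisfy (EP1). So does their non-metric variant based on the minimum component distance~\cite[Section~7]{BKL}. With independent power-law weights we may take $\barw=n^\gamma$ for some $1/2<\gamma<1/(\beta-1)$. Then $p_{uv}=\Omega(1)$ on the heavy core, and (EP2) holds. Consequently, with probability $1-o(1)$, all these graphs have average distance $2\Lambda\pm O(1)$ and diameter $O(\log n)$.

The next example shows that the class admits no matching lower bound on the diameter. Let $\Space=\{0,1\}^{\mathbb N}$ with the uniform measure, and let $d(y,y'):=2^{-j}$ if the longest common prefix of $y$ and $y'$ has length $j$. Join $u$ and $v$ exactly if $d(\x u,\x v)\le\w u\w v/\W$. This satisfies (EP1), and it satisfies (EP2) if $\barw\ge\sqrt\W$.

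\begin{proposition}\label{prop:ultra}
If $\barw\ge\sqrt\W$, then whp all components of this model have diameter $O(\log\log n)$.
\end{proposition}
\begin{proof}
Consider a shortest path $u_0,u_1,\dots$, and write $d_i:=d(\x{u_i},\x{u_{i+1}})$. If an inner vertex were no heavier than both of its neighbors on the path, the ultrametric inequality would make these neighbors adjacent. So the weights first increase and then decrease. On the increasing part,
\[
d(\x{u_{i-1}},\x{u_{i+1}})>\w{u_{i-1}}\w{u_{i+1}}/\W\ge d_{i-1}.
\]
This forces $d_i=d(\x{u_{i-1}},\x{u_{i+1}})$. Hence $d_i\ge2d_{i-1}$ and $d_1>1/\W$, so $\w{u_{i+1}}^2\ge\W d_i\ge2^{i-1}$. The same holds from the other end. Thus all but $O(\log\log n)$ vertices of the path lie in $V_{\ge w^*}$. By~\eqref{eq:upper}, whp any two vertices of $V_{\ge w^*}$ have distance $O(\log\log n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

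For regular power-law weights with $2<\beta<3$, Chung-Lu marginals and a well-connected core determine the average distance up to an additive constant. For all weights allowed in~\cite{BKL} they force diameter $O(\log n)$, although both $\log n$ and $\log\log n$ occur as the true order.

We have not determined the bounded correction to $2\Lambda$ in any particular model. For irregular weights, we do not know whether two geometries with the same weights can have average distances that differ by an unbounded amount. It would also be interesting to characterize the geometries that have diameter $\Omega(\log n)$.

\end{document}
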